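\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\ii}{\mathrm i}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title[Optimal coupling for Winfree oscillators]{Optimal coupling for the relaxation of Winfree oscillators on spheres and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{34C40, 34C15, 34D06, 34C37}
\keywords{Winfree model, critical coupling, unitary group, concentration of measure, homoclinic loop}

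\begin{document}

\begin{abstract}
We obtain coupling thresholds for the canonical Winfree models on $\mathbb S^{d-1}$ and $\mathrm U(d)$ that do not depend on the initial data, the dimension, or the number of oscillators. Let $\omega$ be the size of the frequency matrices and $n$ the dimension of the phase space. If $\kappa\ge\frac95\omega$, almost every solution converges exponentially to the stable equilibrium. If only $\kappa>\frac{4}{3\sqrt3}\omega$, the same holds outside a set whose measure is exponentially small in $n$, and the constant $\frac4{3\sqrt3}$ is optimal in every dimension. The exceptional set cannot be replaced by a null set: for an interval of couplings above the threshold, we construct an attracting periodic orbit whose basin has measure at least $e^{-Cn}$. This disproves Ryoo's conjecture that the pathwise critical coupling equals the critical coupling for almost every initial datum. All three results are new also on the circle.
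\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
A population of strongly coupled oscillators may stop oscillating altogether. This phenomenon, known as oscillator death, appears in the model of Winfree \cite{W}, whose sinusoidal version reads
\begin{equation}\label{A-1}
\dot\theta_i=\nu_i-\frac\kappa N\sum_{j=1}^N(1+\cos\theta_j)\sin\theta_i,\quad i\in[N]\coloneqq\{1,\dots,N\}.
\end{equation}
In the simulations of Ariaratnam and Strogatz \cite{AS}, the onset of death appears not to depend on the initial phases. Rigorous results have needed a larger coupling or restricted data. Set
\[
\omega\coloneqq\max_i|\nu_i|,\qquad C_*\coloneqq\frac4{3\sqrt3}=0.7698\ldots.
\]
Ha, Park, and Ryoo \cite{HPR} showed that \eqref{A-1} has a stable equilibrium when $\kappa>C_*\omega$. For $\alpha\in(\frac\pi3,\pi)$, it attracts $[-\alpha,\alpha]^N$ provided that
\begin{equation}\label{A-2}
\kappa>\frac{\omega}{\sin\alpha(1+\cos\alpha)}.
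\end{equation}
The main theorems of Ha, Lee, Lee, Lee, and Ryoo \cite{H} carry this result over to Park's sphere model \cite{P} and to a model on the unitary group. The threshold \eqref{A-2} is determined by the single worst oscillator. For $N$ uniformly distributed phases, it is typically of order $N^3\omega$.

On the circle, Ryoo \cite{R} removed the dependence on the data: almost every solution converges when $\kappa>2\omega$. General interaction functions are treated in \cite{R2}. To our knowledge, $2\omega$ is the best threshold of this kind proved so far, even if one asks only for convergence with high probability. An extension to spheres and unitary groups is announced in \cite{R}, where it is also conjectured that almost every solution converges as soon as an equilibrium exists. The analogous problem on these manifolds is raised in \cite[Section 8]{H}. We therefore consider two questions:
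\begin{itemize}
\item ``What is the smallest constant $C$ such that $\kappa>C\omega$ forces relaxation from typical initial data?''
\item ``Does the existence of a stable equilibrium force relaxation from almost all initial data?''
\end{itemize}

\subsection*{Main results}
We prove three results, each for both $\mathbb S^{d-1}$ and $\mathrm U(d)$. The size $\omega$ of the frequencies is measured exactly as in \cite{H}, and no commutativity is assumed. The phase space has dimension $n=N(d-1)$ or $n=Nd^2$, and it carries its uniform probability measure.

First, if $\kappa\ge\frac95\omega$, then the basin of the stable equilibrium has full measure for all $N$ and $d$ (Theorem \ref{T3.1}).

Second, if $\kappa\ge(1+\varepsilon)C_*\omega$ with $0<\varepsilon\le1$, then the basin has measure at least
\[
1-2\exp(-\varepsilon^{26}n/C),
\]
where $C$ is an absolute constant (Theorem \ref{T4.1}). For $\kappa<C_*\omega$ and suitable frequencies, almost no solution converges (Proposition \ref{P4.1}). Thus the answer to the first question is $C_*$.

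Third, the answer to the second question is negative. If $N\ge4$ and $C_*<\kappa/\omega<\sqrt{5/8}$, there are frequencies for which a nonempty open set of solutions oscillates forever (Theorem \ref{T5.1}). This disproves the conjecture of \cite{R}. When $4$ divides $N$, the open set has measure at least $e^{-Cn}$, with $C$ depending only on $\kappa/\omega$. Hence Theorem \ref{T4.1} is optimal both in the threshold and in the exponential order of the exceptional set.

\subsection*{Organization of the paper}
Section \ref{sec:2} recalls the models and the results that we use. In Section \ref{sec:3}, we give a trapping criterion that ignores the worst oscillators, show that almost every trapped solution relaxes, and deduce the first result. In Section \ref{sec:4}, we follow the evolution of the uniform measure by means of an explicit barrier and prove the second result. Section \ref{sec:5} constructs the periodic orbit, and Section \ref{sec:6} records what remains open. Two elementary lemmas are proved in the appendices.

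\medskip
\noindent{\bf Notation}: We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_{\mathrm F}$ for the Frobenius norm, $r_+=\max\{r,0\}$, and $D^+$ for the upper right Dini derivative. The arithmetic mean of a finite family $(f_\ell)$ is $\av(f_\ell)$. For $N$-tuples of vectors and of matrices, respectively, we set
\[
\|(x_i)\|^2\coloneqq\frac1N\sum_i|x_i|^2,\qquad \|(U_i)\|^2\coloneqq\frac1{Nd}\sum_i\|U_i\|_{\mathrm F}^2 .
\]

\section{The models and earlier relaxation results}\label{sec:2}

\subsection{The sphere and unitary models}
Let $\kappa>0$, and let $\mathcal M$ be $\mathbb S^{d-1}$ with $d\ge2$, or $\mathrm U(d)$ with $d\ge1$. The two models are
\begin{align}
\dot x_i&=A_ix_i+uS(x_i), & S(x)&=p-\langle x,p\rangle x, & \omega&\coloneqq\max_i|A_ip|,\label{B-1}\\
\dot U_i&=\Omega_iU_i+uS(U_i), & S(U)&=\tfrac12(I-U^2), & \omega&\coloneqq\max_i\|\Omega_i\|_{\mathrm{op}}.\label{B-2}
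\end{align}
Here $p$ is a unit vector, $A_i$ is skew-symmetric, and $\Omega_i$ is skew-Hermitian. Let $(c_\ell)$ denote the $N$ numbers $\langle x_i,p\rangle$ in the first model. In the second, let it denote the real parts of the $Nd$ eigenvalues of $U_1,\dots,U_N$, ordered within each matrix. In both models,
\[
u\coloneqq\kappa R,\qquad R\coloneqq1+\av(c_\ell),\qquad s_\ell\coloneqq\sqrt{1-c_\ell^2}.
\]
For $\mathbb S^1=\mathrm U(1)$ we recover \eqref{A-1}. We write $X$ for the state, $\Phi_t$ for the flow, $n=\dim\mathcal M^N$, and $\PP$ for the normalized volume on $\mathcal M^N$. By \cite[(3.6) and Lemma 4.3]{H}, each $c_\ell$ is continuous and right-differentiable, and
\begin{equation}\label{B-3}
D^+c_\ell\ge s_\ell(us_\ell-\omega).
\end{equation}

\begin{theorem}[{\cite[Theorems 3.1 and 4.1]{H}}]\label{T2.1}
Suppose that $\alpha\in(\frac\pi3,\pi)$ and that \eqref{A-2} holds. Then there is an equilibrium $X^\infty$ with $\min_\ell c_\ell>\frac12$ to which every solution with $\min_\ell c_\ell(0)>\cos\alpha$ converges exponentially.
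\end{theorem}

If $\kappa>C_*\omega$, then \eqref{A-2} holds for $\alpha$ close to $\frac\pi3$. In this case the basin $\mathcal W$ of $X^\infty$ consists exactly of the data whose solutions enter $\{\min_\ell c_\ell>\frac12\}$. Convergence is exponential for every datum in $\mathcal W$.

\subsection{Critical couplings on the circle}
Following \cite[Section 1]{R}, let $\kappa_{\mathrm c}$ be the infimum of those $k$ such that an equilibrium exists for all $\kappa>k$. Let $\kappa_{\mathrm{pc}}(X^0)$ be the infimum of those $k$ such that the solution starting at $X^0$ converges for all $\kappa>k$. Then $\kappa_{\mathrm c}\le\kappa_{\mathrm{pc}}(X^0)$, and $\kappa_{\mathrm c}\le C_*\omega$ by Theorem \ref{T2.1}.

\begin{theorem}[{\cite{R}}]
For \eqref{A-1} with $\kappa>2\omega$, we have $\PP(\mathcal W)=1$.
\end{theorem}

The conjecture in \cite[Section 1]{R} states that, for every frequency vector in \eqref{A-1},
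\begin{equation}\label{B-4}
\kappa_{\mathrm{pc}}(X^0)=\kappa_{\mathrm c}\quad\text{for almost every }X^0.
\end{equation}

\subsection{Standard estimates}
We call an equilibrium \emph{linearly unstable} if its linearization has an eigenvalue with positive real part. The next lemma follows from the center-stable manifold theorem; see \cite[Theorem 2]{L}, applied to the time-one map. The equilibria need not be isolated.

\begin{lemma}\label{L2.1}
For a smooth flow on a compact manifold, the set of points whose orbits converge to a linearly unstable equilibrium has measure zero.
\end{lemma}

We also use concentration of measure on products of spheres \cite[Chapter 5]{Le} and of unitary groups \cite[Theorem 15 and Corollary 17]{MM}.

\begin{lemma}\label{L2.2}
There is an absolute constant $C_0$ such that every $\Lambda$-Lipschitz function $f:(\mathcal M^N,\|\cdot\|)\to\mathbb R$ satisfies, for $r>0$,
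\[
\PP(|f-\EE f|\ge r)\le2\exp\Big(-\frac{nr^2}{C_0\Lambda^2}\Big),\qquad \EE|f-\EE f|\le\frac{C_0\Lambda}{\sqrt n}.
\]
\end{lemma}

\begin{lemma}\label{L2.3}
The function $R$ is $1$-Lipschitz. If $X$ and $\widetilde X$ solve \eqref{B-1} or \eqref{B-2} with arbitrary continuous coefficients $u(t),\widetilde u(t)\in[0,2\kappa]$, then
\[
D^+\|X-\widetilde X\|\le2\kappa\|X-\widetilde X\|+|u-\widetilde u|.
\]
In particular, $\Phi_t$ is $e^{3\kappa t}$-Lipschitz for $t\ge0$. On the sphere, the same holds for the norm $\max_i|x_i|$.
\end{lemma}
\begin{proof}
The first assertion is the Cauchy--Schwarz inequality. The frequency terms generate isometries. On the sphere, $|S|\le1$ and $\langle S(x)-S(y),x-y\rangle=-\frac12\langle x+y,p\rangle|x-y|^2$. On the unitary group, $\|S\|_{\mathrm{op}}\le1$ and $\|S(U)-S(V)\|_{\mathrm F}\le\|U-V\|_{\mathrm F}$. These facts give the differential inequality, and Gronwall's lemma gives the Lipschitz bound.
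\end{proof}

\section{Relaxation from almost all initial data}\label{sec:3}
In this section, we reduce relaxation to a lower bound on $R$, and we verify this bound almost everywhere when $\kappa\ge\frac95\omega$.

\subsection{Trapping}
The following lemma is a version of the order parameter bootstrap of \cite{R}. Define
\[
F(c)\coloneqq\begin{cases}0,&-1\le c<-\frac12,\\ \min\{1+c,\frac32\},&-\frac12\le c\le1.\end{cases}
\]

\begin{lemma}\label{L3.1}
Suppose that $F_0\coloneqq\av(F(c_\ell(t_0)))$ satisfies $\kappa F_0>\frac2{\sqrt3}\omega$. Then $R(t)\ge F_0$ for all $t\ge t_0$.
\end{lemma}
\begin{proof}
Since $F(c)\le1+c$, we always have $R\ge\av(F(c_\ell))$. Let $[t_0,t_1)$ be the maximal interval on which $u>\frac2{\sqrt3}\omega$. On it, \eqref{B-3} gives $D^+c_\ell>0$ whenever $|c_\ell|\le\frac12$. Hence each $F(c_\ell)$ is nondecreasing, and $R\ge F_0$ on $[t_0,t_1)$. By continuity, $t_1=\infty$.
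\end{proof}

Let $\underline R$ and $\overline R$ be the lower and upper limits of $R(t)$ as $t\to\infty$, and put $\underline u=\kappa\underline R$, $\overline u=\kappa\overline R$. We call a solution \emph{trapped} if
\begin{equation}\label{C-1}
\underline u>\frac2{\sqrt3}\omega\quad\text{and}\quad \sin\alpha\tan\frac{\alpha+\beta}2<\overline R,
\quad\text{where }\alpha\coloneqq\arcsin\frac\omega{\underline u},\ \ \beta\coloneqq\arcsin\frac\omega{\overline u}.
\end{equation}
Note that $0\le\beta\le\alpha<\frac\pi3$. In a trapped solution, some of the $c_\ell$ may stay below $-\frac12$ forever. The next two subsections show that this happens only on a null set.

\subsection{Trapped solutions on the sphere}
\begin{proposition}\label{P3.1}
Suppose that $\kappa>C_*\omega$. Then almost every initial datum of a trapped solution to \eqref{B-1} lies in $\mathcal W$.
\end{proposition}
\begin{proof}
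\noindent$\bullet$ {\bf Step A} (Reduction to countably many sets): Given a trapped solution, choose rational numbers $u_0<\underline u$ and $\gamma\in(\frac12,1)$ with $u_0\sqrt{1-\gamma^2}>\omega$. By \eqref{B-3}, at large times $\dot c_i$ is bounded below by a positive constant whenever $|c_i|\le\gamma$. Thus, for some $\mathcal I\subset[N]$, the solution enters the closed, positively invariant set $\mathcal B$ of data whose solutions satisfy
\[
u\ge u_0,\qquad c_i\ge\gamma\ \ (i\in\mathcal I),\qquad c_i\le-\gamma\ \ (i\notin\mathcal I)\qquad\text{for all }t\ge0.
\]
If $\mathcal I=[N]$, then $\mathcal B\subset\mathcal W$. It suffices to show that $\mathcal B$ is null when $\mathcal I\ne[N]$.

\medskip\noindent$\bullet$ {\bf Step B} (An indefinite Lyapunov functional): Take two solutions $X,\widetilde X$ in $\mathcal B$, and set
\[
r_i\coloneqq|x_i-\widetilde x_i|,\qquad\Psi_i\coloneqq-2\log\Big(1-\frac{r_i^2}4\Big),\qquad \mathcal Q\coloneqq\frac1N\sum_{i\notin\mathcal I}\Psi_i-\frac1N\sum_{i\in\mathcal I}\Psi_i.
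\]
Since $r_i^2\le3$, we have $0\le\Psi_i\le2r_i^2$. The inner product $\rho_i=\langle x_i,\widetilde x_i\rangle=1-r_i^2/2$ satisfies $\dot\rho_i=u(\widetilde c_i-c_i\rho_i)+\widetilde u(c_i-\widetilde c_i\rho_i)$. With $\hat u=(u+\widetilde u)/2$, this gives
\[
\dot\Psi_i=-2\hat u(c_i+\widetilde c_i)\frac{r_i^2}{4-r_i^2}+(u-\widetilde u)(c_i-\widetilde c_i).
\]
Put $a=\frac1N\sum_{i\notin\mathcal I}(c_i-\widetilde c_i)$ and $b=\frac1N\sum_{i\in\mathcal I}(c_i-\widetilde c_i)$. Then $u-\widetilde u=\kappa(a+b)$, so
\[
\dot{\mathcal Q}\ge\gamma\hat u\|X-\widetilde X\|^2+\kappa(a^2-b^2).
\]
For $i\in\mathcal I$, write $c_i=\cos\vartheta$ and $\widetilde c_i=\cos\widetilde\vartheta$ with angles in $[0,\arccos\gamma]$. Then
\[
|c_i-\widetilde c_i|=2\sin\tfrac{\vartheta+\widetilde\vartheta}2\,\big|\sin\tfrac{\vartheta-\widetilde\vartheta}2\big|\le\sqrt{1-\gamma^2}\,r_i.
\]
With $m=|\mathcal I|/N$, we obtain $b^2\le m(1-\gamma^2)\|X-\widetilde X\|^2$. Moreover, $\hat u\ge\kappa m(1+\gamma)$. Therefore
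\[
\dot{\mathcal Q}\ge(2\gamma-1)\hat u\|X-\widetilde X\|^2\ge\tfrac12(2\gamma-1)u_0\mathcal Q.
\]
Since $\mathcal Q$ is bounded, $\mathcal Q(0)\le0$. Hence two points of $\mathcal B$ with the same components in $\mathcal I$ coincide. By Fubini's theorem, $\mathcal B$ is null.
\end{proof}

\subsection{Trapped solutions on the unitary group}
A single matrix can have eigenvalues near both $1$ and $-1$, so the preceding splitting is not available. We instead linearize the Riccati equation, as is done for Lohe-type models in \cite{Lo}. The matrices $V_i\coloneqq e^{-t\Omega_i/2}U_ie^{t\Omega_i/2}$ have the same spectra and initial data as the $U_i$. They solve the autonomous system
\begin{equation}\label{C-2}
\dot V_i=\tfrac12(\Omega_iV_i+V_i\Omega_i)+uS(V_i),\qquad u=\kappa R(V).
\end{equation}

\begin{lemma}\label{L3.2}
For a trapped solution, $V(t)$ converges to an equilibrium $V^\infty$ of \eqref{C-2}. Let $u_\infty=\kappa R(V^\infty)$ and $K_i\coloneqq V_i^\infty-\Omega_i/u_\infty$. For each $i$, the space $\mathbb C^d$ is an orthogonal sum of lines and planes, invariant under $\Omega_i$ and $K_i$, on each of which
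\[
\Omega_i=\ii u_\infty s\Sigma,\qquad\Sigma^2=I,\qquad K_i^2=c^2I,\qquad c=\sqrt{1-s^2}>\tfrac12
\]
for some number $s\ge0$ and some matrix $\Sigma$. On each plane, $\tr\Sigma=\tr K_i=0$.
\end{lemma}
\begin{proof}
Fix $i$ and omit it from the notation. Choose $t_0$ such that $u>\frac2{\sqrt3}\omega$ on $[t_0,\infty)$.

\medskip\noindent$\bullet$ {\bf Step A} (Explicit linearization): The graph $\{(V(t)v,v):v\in\mathbb C^d\}$ is transported by the linear system
\begin{equation}\label{C-3}
\dot P=\tfrac12(\Omega P+uQ),\qquad\dot Q=\tfrac12(uP-\Omega Q),
\end{equation}
because $\frac d{dt}(P-VQ)=\frac12(\Omega-uV)(P-VQ)$. Decompose $\mathbb C^d=\bigoplus_wE_w$ into eigenspaces of $(-\Omega^2)^{1/2}$, where $0\le w\le\omega$. On $E_w$ we have $\Omega=\ii w\Sigma$ with a Hermitian involution $\Sigma$. Choose solutions $\theta_w,\varphi_w:[t_0,\infty)\to[0,\frac\pi3]$ of
\begin{equation}\label{C-4}
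\dot\theta_w=w-u\sin\theta_w,\qquad\dot\varphi_w=u\sin\varphi_w-w.
\end{equation}
They exist because the compact interval $[0,\frac\pi3]$ is forward invariant for the first equation and backward invariant for the second. Set
\[
g_w\coloneqq\exp\Big(\frac12\int_{t_0}^tu\cos\theta_w\Big),\qquad h_w\coloneqq\exp\Big(-\frac12\int_{t_0}^tu\cos\varphi_w\Big).
\]
Define linear maps on $\mathbb C^d\times\mathbb C^d$ by setting, for $\xi,\eta\in E_w$,
\begin{gather*}
G(t)(\xi,\eta)\coloneqq(g_w\xi,h_w\eta),\\
M(t)(\xi,\eta)\coloneqq\big(e^{\ii\Sigma\theta_w/2}\xi-e^{-\ii\Sigma\varphi_w/2}\eta,\ e^{-\ii\Sigma\theta_w/2}\xi+e^{\ii\Sigma\varphi_w/2}\eta\big).
\end{gather*}
Differentiation shows that $M(t)G(t)(\xi,\eta)$ solves \eqref{C-3}. Put $\psi=(\theta_w+\varphi_w)/2$. In an eigenbasis of $\Sigma$, the map $M(t)$ consists of $2\times2$ blocks of determinant $2\cos\psi\ge1$, so $M(t)$ and its inverse are bounded. Thus the graph of $V(t)$ equals $M(t)G(t)\mathcal L$ for a fixed $d$-dimensional subspace $\mathcal L$. Moreover, for $\xi,\eta\in E_w$ and $(P,Q)=M(t)(\xi,\eta)$,
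\begin{equation}\label{C-5}
|Q|^2-|P|^2=4\cos\psi\,\re\langle\xi,\eta\rangle.
\end{equation}

\medskip\noindent$\bullet$ {\bf Step B} (Asymptotic block structure): Let $w<w'$. The differences $y=\theta_{w'}-\theta_w$ and $z=\varphi_{w'}-\varphi_w$ are bounded and satisfy
\[
\dot y\ge w'-w-2\kappa y_+,\qquad\dot z\le2\kappa z_+-(w'-w).
\]
Hence both have lower limit at least $(w'-w)/(2\kappa)$. It follows that the ratio of any two distinct members of the family $\{g_w,h_w\}_w$ tends to $0$ or $\infty$. Take a basis of $\mathcal L$ in echelon form with respect to this order of growth, apply $G(t)$, and divide each vector by its leading growth factor. We find that
\[
G(t)\mathcal L\longrightarrow\mathcal L_\infty=\bigoplus_w(\mathcal A_w\times\mathcal B_w)
\]
for some subspaces $\mathcal A_w,\mathcal B_w\subset E_w$. Since $V(t)$ is unitary, \eqref{C-5} gives $\mathcal A_w\perp\mathcal B_w$. Counting dimensions, we get $E_w=\mathcal A_w\oplus\mathcal B_w$. By \eqref{C-5} again, $M(t)\mathcal L_\infty$ is the graph of a unitary matrix $\widehat V(t)$, and $V(t)-\widehat V(t)\to0$.

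By Jordan's lemma on two orthogonal projections, $E_w$ is an orthogonal sum of lines and planes invariant under $\Sigma$ and under the projection onto $\mathcal A_w$. Each plane has an orthonormal basis $\xi\in\mathcal A_w$, $\eta\in\mathcal B_w$ in which
\[
\Sigma=\begin{pmatrix}\sigma&\sigma'\\ \sigma'&-\sigma\end{pmatrix},\qquad\sigma,\sigma'\in\mathbb R,\quad\sigma^2+\sigma'^2=1.
\]
On a line, $\re\widehat V$ equals $\cos\theta_w$ or $-\cos\varphi_w$. On a plane, $\widehat V=\mathsf P\mathsf Q^{-1}$, where the columns of $\mathsf P$ and $\mathsf Q$ are the first and second components of $M(\xi,0)$ and $M(0,\eta)$. We compute
\[
\det\mathsf Q=\cos\psi-\ii\sigma\sin\psi,\qquad\tr(\mathsf P\operatorname{adj}\mathsf Q)=2\ii\sigma\sin\tfrac{\theta_w-\varphi_w}2.
\]
Hence, on a plane,
\begin{equation}\label{C-6}
\re\tr\widehat V=\frac{\sigma^2}{\cos^2\psi+\sigma^2\sin^2\psi}(\cos\theta_w-\cos\varphi_w),
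\end{equation}
and the fraction lies in $[0,1]$.

\medskip\noindent$\bullet$ {\bf Step C} (Convergence): Since $\theta_w$ and $\varphi_w$ solve \eqref{C-4} and remain in $[0,\frac\pi3]$, all limit points of their sines lie in $[w/\overline u,w/\underline u]$. So all limit points of their cosines lie in one interval of length
\[
\sqrt{1-w^2/\overline u^2}-\sqrt{1-w^2/\underline u^2}\le\Delta\coloneqq\cos\beta-\cos\alpha.
\]
Here we used that the left-hand side is nondecreasing in $w$. The upper and lower limits of $\re\tr\widehat V$ therefore differ by at most $\Delta$ on a line, and by at most $2\Delta$ on a plane, by \eqref{C-6}. Summing over all blocks and all $i$, we obtain
\[
\overline R-\underline R\le\Delta=(\sin\alpha-\sin\beta)\tan\frac{\alpha+\beta}2=\frac{\overline R-\underline R}{\overline R}\,\sin\alpha\tan\frac{\alpha+\beta}2.
\]
By \eqref{C-1}, $\overline R=\underline R$. Thus $\theta_w$ and $\varphi_w$ tend to the same angle $\theta<\frac\pi3$, with $s\coloneqq\sin\theta=w/u_\infty$. Consequently $V(t)$ converges, and its limit is an equilibrium. By the definition of $M$, the matrix $K=V^\infty-\ii s\Sigma$ acts as $\cos\theta$ on $e^{-\ii\Sigma\theta/2}\mathcal A_w$ and as $-\cos\theta$ on $e^{\ii\Sigma\theta/2}\mathcal B_w$. The remaining assertions follow.
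\end{proof}

\begin{proposition}\label{P3.2}
Suppose that $\kappa>C_*\omega$. Then almost every initial datum of a trapped solution to \eqref{B-2} lies in $\mathcal W$.
\end{proposition}
\begin{proof}
We use Lemma \ref{L3.2} and write $u=u_\infty$. If no $K_i$ has a negative eigenvalue, then all blocks are lines. The eigenvalues of $V_i^\infty$ are then of the form $c\pm\ii s$ with $c>\frac12$, and the datum lies in $\mathcal W$. By Lemma \ref{L2.1}, it suffices to show that in the remaining case $V^\infty$ is linearly unstable for \eqref{C-2}.

On the tangent space at $V^\infty$, the linearization is $\mathcal JY=\mathcal J_0Y+l(Y)\mathbf S$, where
\[
(\mathcal J_0Y)_i=-\frac u2(K_iY_i+Y_iK_i),\qquad l(Y)=\frac\kappa{Nd}\sum_i\re\tr Y_i,\qquad \mathbf S_i=S(V_i^\infty).
\]
The operator $\mathcal J_0$ is the linearization with $u$ frozen, so it preserves the tangent space. The complexification of this space is $(\mathbb C^{d\times d})^N$. Hence the eigenvalues of $\mathcal J_0$ are the real numbers $-\frac u2(k+k')$ with $k,k'\in\operatorname{spec}K_i$, $i\in[N]$. The largest one, $\lambda_0$, is positive. For $\lambda>\lambda_0$ and $Y=(\lambda-\mathcal J_0)^{-1}\mathbf S$, we have
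\begin{equation}\label{C-7}
\det(\lambda-\mathcal J)=\det(\lambda-\mathcal J_0)\,(1-l(Y)).
\end{equation}
We claim that $l(Y)\ge0$. Multiplying $\lambda Y_i+\frac u2(K_iY_i+Y_iK_i)=\mathbf S_i$ by $(\lambda+uK_i)^{-1}$ and taking traces gives
\[
\tr Y_i=\tr\big((\lambda+uK_i)^{-1}\mathbf S_i\big).
\]
On each block, $\re\tr\mathbf S_i\ge0$ because $V_i^\infty$ is unitary. A line therefore contributes $\re\mathbf S_i/(\lambda\pm uc)\ge0$ to $\re\tr Y_i$. On a plane,
\[
(\lambda+uK_i)^{-1}=\frac{\lambda-uK_i}{\lambda^2-u^2c^2},\qquad\mathbf S_i=s^2I-\frac{\ii s}2(\Sigma K_i+K_i\Sigma).
\]
Thus $\tr(K_i\mathbf S_i)=s^2\tr K_i-\ii sc^2\tr\Sigma=0$, and the plane contributes $\lambda\re\tr\mathbf S_i/(\lambda^2-u^2c^2)\ge0$. This proves the claim.

Letting $\lambda\downarrow\lambda_0$ in \eqref{C-7} gives $\det(\lambda_0-\mathcal J)\le0$. The monic polynomial $\det(\lambda-\mathcal J)$ therefore has a root in $[\lambda_0,\infty)$.
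\end{proof}

\subsection{Relaxation dynamics}
We first extend the volume argument of \cite{HR,R} to our manifolds. The frequency fields are divergence free. Moreover, $\operatorname{div}S=-(d-1)\langle x,p\rangle$ on the sphere and $\operatorname{div}S=-d\re\tr U$ on the unitary group. In both models, the divergence of the full vector field is therefore
\begin{equation}\label{C-8}
\kappa\big(nR(1-R)+\av(s_\ell^2)\big).
\end{equation}

\begin{lemma}\label{L3.3}
Almost every solution satisfies $\overline R\ge1$.
\end{lemma}
\begin{proof}
Let $\mathcal Z$ be the closed set of data with $R(t)\le1$ for all $t\ge0$. By \eqref{C-8}, the Jacobian of $\Phi_1$ exceeds $1$ at almost every point of $\mathcal Z$. Since $\Phi_1\mathcal Z\subset\mathcal Z$, the set $\mathcal Z$ is null. Every datum with $\overline R<1$ lies in $\bigcup_{k\in\mathbb N}\Phi_{-k}\mathcal Z$.
\end{proof}

\begin{lemma}\label{L3.4}
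For $c\in[-1,1]$ and $s=\sqrt{1-c^2}$, we have $F(c)\ge0.644+\frac45c+\frac59s-s^2$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:1}.
\end{proof}

A footnote in \cite{R} suggests that using $\dot R$, as in \cite{HR}, should lower the constant $2$. The following proof implements this suggestion.

\begin{theorem}\label{T3.1}
Suppose that $\kappa\ge\frac95\omega$. Then, for all $N$ and $d$, almost every solution to \eqref{B-1} or \eqref{B-2} converges exponentially to $X^\infty$.
\end{theorem}
\begin{proof}
By Lemma \ref{L3.3} and Propositions \ref{P3.1} and \ref{P3.2}, it suffices to show that every solution with $\overline R\ge1$ is trapped. Since $R$ is bounded and $C^1$, there are times $t_k\to\infty$ with $R(t_k)\to\overline R$ and $\dot R(t_k)\to0$. Averaging \eqref{B-3} gives $\dot R/\kappa\ge\av(Rs_\ell^2-\frac59s_\ell)$. At the times $t_k$, we thus have
\[
\av(c_\ell)\ge-o(1),\qquad\av\big(\tfrac59s_\ell-s_\ell^2\big)\ge-o(1).
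\]
Lemma \ref{L3.4} yields $\av(F(c_\ell(t_k)))\ge0.644-o(1)$. Since $\frac95\cdot0.644=1.1592>\frac2{\sqrt3}$, Lemma \ref{L3.1} gives $\underline u>\frac2{\sqrt3}\omega$. Finally, $\alpha<\frac\pi3$ and $\sin\beta\le\frac59$, so
\[
\sin\alpha\tan\frac{\alpha+\beta}2=\sin\alpha\,\frac{\sin\alpha+\sin\beta}{\cos\alpha+\cos\beta}\le0.867\cdot\frac{0.867+0.556}{0.5+0.83}<1\le\overline R.\qedhere
\]
\end{proof}

\section{Relaxation at the optimal coupling}\label{sec:4}
In this section, we lower the threshold to $C_*\omega$. Near this value, typical data do not satisfy the hypothesis of Lemma \ref{L3.1} at time zero, so we follow their evolution until they do. After rescaling time, we assume in the first two subsections that
\[
\kappa=1,\qquad\omega\le1/C_*=\tfrac{3\sqrt3}4.
\]

\subsection{Evolution of the uniform measure}
We use the reduction of Ott and Antonsen \cite{OA}, which was applied to the Winfree model in \cite{PM}. Its spherical form is taken from \cite[Section II]{LMS}. For any continuous function $\widetilde u(t)$, the equation
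\begin{equation}\label{D-1}
\dot z=Az+\widetilde u\Big(\frac{1+|z|^2}2p-\langle z,p\rangle z\Big)
\end{equation}
generates M\"obius transformations of the closed unit ball, and it has the form \eqref{B-1} on the boundary. If $z=z(t)$ is the solution starting at $0$, then the time-$t$ map on the sphere is a rotation followed by
\[
e\longmapsto z+(1-|z|^2)\frac{e+z}{|e+z|^2}.
\]
The image of a uniformly distributed point $e$ therefore has mean
\[
\mathfrak m(z)\coloneqq z+(1-|z|^2)\nabla_z\EE\log|e+z|.
\]
The function $\EE\log|e+z|$ is smooth, radial, and subharmonic in the open ball, so it is nondecreasing in $|z|$. In dimension two it is constant. Consequently,
\begin{equation}\label{D-2}
\mathfrak m(z)=k(|z|)z\quad\text{with }k\ge1,\qquad\text{and }k=1\text{ in dimension two}.
\end{equation}

For the sphere model, let $z_\ell$, $\ell\in[N]$, solve \eqref{D-1} with $A=A_\ell$ and
\begin{equation}\label{D-3}
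z_\ell(0)=0,\qquad\widetilde u=1+\av\langle\mathfrak m(z_\ell),p\rangle,
\end{equation}
and put $Z=(z_\ell)$. For the unitary model, we use the same system with $Nd$ points $z_\ell\in\mathbb C=\mathbb R^2$. Here $p=1$, and $A_\ell$ is multiplication by the $\ell$-th eigenvalue of $\Omega_1,\dots,\Omega_N$, so that $\dot z_\ell=A_\ell z_\ell+\frac{\widetilde u}2(1-z_\ell^2)$. In this case $Z=(Z_i)$, where $Z_i$ is diagonal in an orthonormal eigenbasis of $\Omega_i$, with the corresponding $z_\ell$ as entries. In both cases $|A_\ell p|\le\omega$, $0<\widetilde u<2$, and
\begin{equation}\label{D-4}
\frac d{dt}(1-|z_\ell|^2)=-\widetilde u\langle z_\ell,p\rangle(1-|z_\ell|^2).
\end{equation}
Hence the $z_\ell$ exist for all time and remain in the open ball.

\begin{lemma}\label{L4.1}
Let $X^0$ have law $\PP$, and let $\widetilde X$ solve \eqref{B-1} or \eqref{B-2} from $X^0$, with $u$ replaced by the deterministic function $\widetilde u$. Then
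\[
\EE R(\widetilde X(t))=\widetilde u(t),\qquad\EE\|\widetilde X(t)-Z(t)\|^2\le\av(1-|z_\ell(t)|^2).
\]
\end{lemma}
\begin{proof}
On the sphere, $\EE\widetilde x_i=\mathfrak m(z_i)$, and both assertions follow from \eqref{D-2} and \eqref{D-3}. On the unitary group, it likewise suffices to prove $\EE\widetilde U_i=Z_i$. For $\zeta\in\mathbb C$ with $|\zeta|\le1$, solve
\[
\dot P=\Omega_iP+\tfrac{\widetilde u}2Q,\qquad\dot Q=\tfrac{\widetilde u}2P,\qquad P(0)=\zeta U_i^0,\quad Q(0)=I.
\]
Then $Q^\dagger Q-P^\dagger P=(1-|\zeta|^2)I$ and $\ker P\cap\ker Q=\{0\}$, so $Q$ is invertible. Thus $PQ^{-1}$ is the solution of the Riccati equation starting at $\zeta U_i^0$, and it is holomorphic in $\zeta$. Its mean over $|\zeta|=1$ equals its value at $\zeta=0$, which is $Z_i$. Since Haar measure is invariant under multiplication by unimodular scalars, the claim follows.
\end{proof}

\subsection{A barrier estimate}
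Let $\tau=\int_0^t\widetilde u$, and let a prime denote $d/d\tau$. With $T=\tanh(\tau/2)$, define
\[
\underline a\coloneqq T-\frac{T^2}2,\qquad\overline b\coloneqq\frac{T(1+2T)}{2\sqrt3},\qquad\sigma\coloneqq\frac{3\sqrt3}{4(1+\underline a)}.
\]

\begin{lemma}\label{L4.2}
For $\tau>0$, we have
\[
\overline b<\sigma,\qquad\underline a'<\tfrac12\big(1-\underline a^2+\overline b^{\,2}\big)-\sigma\overline b,\qquad\overline b{}'>\tfrac{23}{24}T(\sigma-\overline b).
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:2}.
\end{proof}

\begin{lemma}\label{L4.3}
For all $\ell$ and $t\ge0$,
\[
\langle z_\ell(t),p\rangle\ge\tfrac12-2e^{-2t},\qquad1-|z_\ell(t)|^2\le e^{1-t/2}.
\]
\end{lemma}
\begin{proof}
Set $a_\ell=\langle z_\ell,p\rangle$, $z_\ell^\perp=z_\ell-a_\ell p$, and $b_\ell=|z_\ell^\perp|$. Skew-symmetry gives
\[
\langle A_\ell z_\ell,p\rangle=-\langle z_\ell^\perp,A_\ell p\rangle,\qquad\langle A_\ell z_\ell,z_\ell^\perp\rangle=a_\ell\langle z_\ell^\perp,A_\ell p\rangle.
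\]
Hence \eqref{D-1} implies
\begin{equation}\label{D-5}
a_\ell'\ge\frac12(1-a_\ell^2+b_\ell^2)-\frac\omega{\widetilde u}b_\ell,\qquad b_\ell'\le a_\ell\Big(\frac\omega{\widetilde u}-b_\ell\Big),
\end{equation}
the latter whenever $a_\ell,b_\ell>0$. By \eqref{D-4}, $|z_\ell|'\le\frac12(1-|z_\ell|^2)$ where $z_\ell\ne0$, so $|z_\ell|\le T$. We claim that
\begin{equation}\label{D-6}
a_\ell>\underline a\quad\text{and}\quad b_\ell<\overline b\qquad\text{for all $\ell$ and all $\tau>0$.}
\end{equation}
This holds for small $\tau$, because $a_\ell=T+O(T^3)$ and $b_\ell=O(T^2)$. Suppose that it fails at a first positive time. At that time, \eqref{D-2} gives $\widetilde u\ge1+\underline a$, and so $\omega/\widetilde u\le\sigma$.

\medskip\noindent$\bullet$ {\bf Case 1} ($a_\ell=\underline a$ for some $\ell$): The function $b\mapsto\frac12b^2-\sigma b$ decreases on $[0,\sigma]$, and $b_\ell\le\overline b<\sigma$. Thus \eqref{D-5} and Lemma \ref{L4.2} give $a_\ell'>\underline a'$. This is impossible at a first contact.

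\medskip\noindent$\bullet$ {\bf Case 2} ($b_\ell=\overline b$ for some $\ell$): Since $\overline b^{\,2}\ge T^2/12$ and $|z_\ell|\le T$, we have $0<a_\ell\le\sqrt{11/12}\,T\le\frac{23}{24}T$. Thus \eqref{D-5} and Lemma \ref{L4.2} give $b_\ell'<\overline b{}'$, which is again impossible.

\medskip
This proves \eqref{D-6}. In particular, $\widetilde u\ge1$ and $\tau\ge t$. Moreover,
\[
a_\ell\ge\underline a=\tfrac12-\tfrac12(1-T)^2\ge\tfrac12-2e^{-2\tau}.
\]
By \eqref{D-4}, $1-|z_\ell|^2=\exp(-\int_0^\tau a_\ell)\le e^{1-\tau/2}$.
\end{proof}

\subsection{Relaxation dynamics}
\begin{theorem}\label{T4.1}
There is an absolute constant $C$ with the following property. Suppose that
\[
0<\varepsilon\le1,\qquad\kappa\ge(1+\varepsilon)\frac4{3\sqrt3}\,\omega.
\]
Then, for all $N$ and $d$, the set $\mathcal W$ of initial data whose solutions to \eqref{B-1} or \eqref{B-2} converge exponentially to $X^\infty$ satisfies
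\[
\PP(\mathcal W)\ge1-2\exp(-\varepsilon^{26}n/C).
\]
\end{theorem}
\begin{proof}
We may assume that $\kappa=1$. Set
\[
\delta\coloneqq\frac\varepsilon{16},\qquad t_0\coloneqq2+4\log\frac1\delta,\qquad f(X^0)\coloneqq\|\Phi_{t_0}(X^0)-Z(t_0)\|.
\]
By Lemma \ref{L4.3}, $\langle z_\ell(t_0),p\rangle\ge\frac12-\delta$ and $1-|z_\ell(t_0)|^2\le\delta^2$ for every $\ell$.

\medskip\noindent$\bullet$ {\bf Step A} (Concentration near $Z(t_0)$): Let $X(t)=\Phi_t(X^0)$, and let $\widetilde X$ be as in Lemma \ref{L4.1}. By Lemma \ref{L2.3}, $R(\widetilde X(t))$ is an $e^{2t}$-Lipschitz function of $X^0$, and
\[
D^+\|X-\widetilde X\|\le3\|X-\widetilde X\|+|R(\widetilde X)-\widetilde u|.
\]
Gronwall's lemma and Lemmas \ref{L2.2} and \ref{L4.1} yield
\[
\EE f\le\delta+\int_0^{t_0}e^{3(t_0-t)}\frac{C_0e^{2t}}{\sqrt n}\,dt\le\delta+\frac{C_0e^{3t_0}}{\sqrt n},\qquad e^{3t_0}=e^6\delta^{-12}.
\]
We may assume that $n\delta^{26}\ge C_0^2e^{12}$, since otherwise the theorem is trivial for large $C$. Then $\EE f\le2\delta$. As $f$ is $e^{3t_0}$-Lipschitz, Lemma \ref{L2.2} gives
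\begin{equation}\label{D-7}
\PP(f>3\delta)\le2\exp\Big(-\frac{n\delta^{26}}{C_0e^{12}}\Big).
\end{equation}

\medskip\noindent$\bullet$ {\bf Step B} (Trapping): Suppose that $f(X^0)\le3\delta$. At time $t_0$ we have $\av|c_\ell-\langle z_\ell,p\rangle|\le3\delta$. In the unitary case this holds after reordering, by the Hoffman--Wielandt inequality for the Hermitian parts of $U_i$ and $Z_i$. Since $F(c)\ge\frac32\big(1-(\frac12-c)_+\big)$, we obtain
\[
\av(F(c_\ell(t_0)))\ge\tfrac32\mu,\qquad\mu\coloneqq1-\tfrac\varepsilon4.
\]
Note that $(1+\varepsilon)\mu^2>1$. Lemma \ref{L3.1} therefore applies and gives $\underline R\ge\frac32\mu$ and $\underline u>\frac2{\sqrt3}\omega$. Moreover,
\[
\sin\alpha\tan\frac{\alpha+\beta}2\le\frac{\sqrt3}{2(1+\varepsilon)\mu}\cdot\sqrt3<\frac32\mu\le\overline R.
\]
Thus the solution is trapped. The theorem follows from \eqref{D-7} and Propositions \ref{P3.1} and \ref{P3.2}.
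\end{proof}

The threshold cannot be lowered in any dimension.

\begin{proposition}\label{P4.1}
Suppose that $0<\kappa<C_*\omega$. For all $N$ and $d$, and for either model, there are frequency matrices of size $\omega$ for which almost no solution converges.
\end{proposition}
\begin{proof}
No configuration satisfies $us_\ell=\omega$ for all $\ell$. Indeed, the $s_\ell$ would share a value $s$, and then $\omega\le\kappa s(1+\sqrt{1-s^2})\le\kappa/C_*$. Hence there is no equilibrium if $\Omega_i=\ii\omega I$, or if $d$ is even and $A_i=\omega J$ with $J$ an orthogonal complex structure.

For the sphere with $d$ odd, take a unit vector $e\perp p$ and $A_i=\omega J$, where $Je=0$ and $J$ is an orthogonal complex structure on $e^\perp$. An equilibrium satisfies $u>0$, $\omega|Jx_i|=us_i$, and $c_i\langle x_i,e\rangle=0$. By the first paragraph, $\langle x_i,e\rangle\ne0$ for some $i$. Then $c_i=0$ and $u<\omega$. This forces $\langle x_j,e\rangle\neq0$ and $c_j=0$ for all $j$. The divergence \eqref{C-8} then equals $\kappa>0$. So every equilibrium is linearly unstable, and Lemma \ref{L2.1} applies.
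\end{proof}

\section{Persistent oscillation above the critical coupling}\label{sec:5}
In this section, we show that the exceptional set in Theorem \ref{T4.1} can have positive measure. We normalize $\omega=1$ and fix
\begin{equation}\label{E-1}
C_*<\kappa<\sqrt{5/8},\qquad\tfrac17\le m\le\tfrac14,\qquad m_1\coloneqq1-m,\quad m_2\coloneqq m.
\end{equation}

\subsection{The two-cluster system}
Consider \eqref{A-1} with two clusters of proportions $m_1,m_2$ and frequencies $1$ and $\nu\in[0,1]$:
\begin{equation}\label{E-2}
\dot\theta_1=1-u\sin\theta_1,\qquad\dot\theta_2=\nu-u\sin\theta_2,\qquad u=\kappa R=\kappa(1+m_1\cos\theta_1+m_2\cos\theta_2).
\end{equation}
On $\mathbb R^2$, the energy $\mathcal E\coloneqq-m_1\theta_1-m_2\nu\theta_2-\frac\kappa2R^2$ satisfies
\begin{equation}\label{E-3}
\dot{\mathcal E}=-m_1\dot\theta_1^2-m_2\dot\theta_2^2.
\end{equation}

\begin{lemma}\label{L5.1}
Suppose that \eqref{E-1} holds. Then the following assertions hold for every $\nu\in[0,1]$.
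\begin{enumerate}
\item Modulo $2\pi$, system \eqref{E-2} has exactly two equilibria, a hyperbolic sink $P_\nu$ and a hyperbolic saddle $Q_\nu$. Both lie in $[0,\frac\pi2)^2$, and the divergence is negative at both.
\item One branch of the unstable manifold of $Q_\nu$ leaves with $\theta_1$ decreasing and converges to $P_\nu$. The other branch, denoted by $\gamma_\nu$, leaves with $\theta_1$ increasing.
\item In $\mathbb R^2$, the branch $\gamma_0$ converges to $P_0+(2\pi,0)$, and $\gamma_1$ converges to $P_1+(2\pi,2\pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $c_j=\cos\theta_j$ and $s_j=\sin\theta_j$. At an equilibrium, $u\ge1$, $s_1=1/u$, and $s_2=\nu/u$, so $|c_2|\ge|c_1|$. If $c_1\le0$, then $u\le\frac54\kappa<1$. If $c_1>0>c_2$, then
\[
1=us_1\le\kappa\big(s_1+(1-2m)c_1\big)\le\kappa\sqrt{1+(5/7)^2}<1.
\]
Both are impossible, so $c_2\ge c_1>0$. The equilibria thus correspond to the zeros in $(1,\infty)$ of
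\[
f(u)\coloneqq\kappa\Big(1+m_1\sqrt{1-u^{-2}}+m_2\sqrt{1-\nu^2u^{-2}}\Big)-u.
\]
This function is strictly concave, with $f(1)<0$, $f(\frac2{\sqrt3})\ge\frac32\kappa-\frac2{\sqrt3}>0$, and $f(\infty)=-\infty$. It therefore has exactly two zeros, and both are simple. The Jacobian matrix $J_{jk}=-uc_j\delta_{jk}+\kappa s_jm_ks_k$ has determinant $-u^2c_1c_2f'(u)$. Hence the smaller zero gives a saddle, and $\det J>0$ at the larger one.

At either equilibrium, $R-1\le\frac34c_1+\frac14c_2$ and $\sum_jm_js_j^2\le1-(R-1)^2$. Therefore
\[
\tr J=\kappa\Big(\sum_jm_js_j^2-R(c_1+c_2)\Big)\le-\kappa R(5R-6-2c_1).
\]
This is negative, because $5Rs_1=5/\kappa>\sqrt{40}\ge6s_1+2c_1\ge(6+2c_1)s_1$. In particular, the larger zero gives a sink.

(2) The rectangle with lower left corner $P_\nu$ and upper right corner $Q_\nu$ is positively invariant, since $u(Q_\nu)\le u\le u(P_\nu)$ on it. If $\lambda>0$ is the unstable eigenvalue at $Q_\nu$, then $(s_j/(\lambda+uc_j))_j$ is an eigenvector. Its entries are positive when $\nu>0$. When $\nu=0$, both the unstable manifold and the rectangle lie in the invariant line $\theta_2=0$. In either case one branch enters the rectangle, and by \eqref{E-3} it converges to $P_\nu$.

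(3) For $\nu=0$ the line $\theta_2=0$ is invariant, and for $\nu=1$ the line $\theta_1=\theta_2$ is invariant. In each case the line contains both equilibria and the unstable direction. Along it, $\theta_1$ increases from the saddle to the next copy of the sink.
\end{proof}

\subsection{Existence of an attracting periodic orbit}
By Lemma \ref{L5.1}(3), the destination of $\gamma_\nu$ changes as $\nu$ runs from $0$ to $1$. We show that this forces a homoclinic loop on the torus to open into a stable cycle. The local mechanism is the classical one of Andronov and Leontovich; see \cite[Section 6.2]{K}. Changes of homotopy type in families of torus flows are studied in \cite{BGKM}.

\begin{proposition}\label{P5.1}
Suppose that \eqref{E-1} holds. Then, for some $\nu\in[0,1]$, system \eqref{E-2} has a hyperbolic attracting periodic orbit $\Gamma$ on the torus such that
\begin{equation}\label{E-4}
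\int_\Gamma u\cos\theta_j\,dt>0,\qquad j=1,2.
\end{equation}
\end{proposition}
\begin{proof}
Suppose that there is no such $\nu$. For $k\in\mathbb Z^2$, let $\mathcal N_k$ be the set of $\nu\in[0,1]$ for which $\gamma_\nu$ converges in $\mathbb R^2$ to $P_\nu+2\pi k$ or to $Q_\nu+2\pi k$. These sets are disjoint. We use that the equilibria, their local invariant manifolds, and compact pieces of $\gamma_\nu$ depend continuously on $\nu$.

\medskip\noindent$\bullet$ {\bf Step A} (Each $\mathcal N_k$ is open in $[0,1]$): Let $\nu_0\in\mathcal N_k$. Convergence to a sink is an open condition, so assume that $\gamma_{\nu_0}$ converges to $Q_{\nu_0}+2\pi k$. On the torus this is a homoclinic loop. Take a short segment transverse to the loop at a point of the local stable manifold. For $\nu$ near $\nu_0$, parametrize it by signed length $y$ from the local stable manifold of $Q_\nu$, so that points with $y>0$ leave the saddle along $\gamma_\nu$. After following the loop once, $\gamma_\nu$ meets the segment at a point $b(\nu)$, where $b$ is continuous and $b(\nu_0)=0$.

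Fix a small $y_0>0$. Points with $-y_0\le y<0$ follow the other branch and converge to the sink, by Lemma \ref{L5.1}(2). Points with $0<y\le y_0$ return to the segment at a point $\Pi_\nu(y)$, and $\Pi_\nu$ extends continuously by $\Pi_\nu(0)=b(\nu)$.

By Lemma \ref{L5.1}(1), the saddle has a neighborhood on which $u\cos\theta_1$, $u\cos\theta_2$, and minus the divergence are bounded below by a positive constant. A returning orbit spends a bounded time outside this neighborhood, while its return time tends to infinity as $y\downarrow0$. Both statements are uniform for $\nu$ near $\nu_0$. By Liouville's formula, $|\Pi_\nu'(y)|$ is at most a constant times the exponential of the integral of the divergence along the orbit. After decreasing $y_0$, we therefore have $|\Pi_\nu'|\le\frac12$ on $(0,y_0]$, and $\int u\cos\theta_j\,dt>0$ along each returning orbit.

Take $\nu$ so close to $\nu_0$ that $|b(\nu)|\le y_0/2$. If $b(\nu)>0$, then $\Pi_\nu$ is a contraction of $[0,2b(\nu)]$ into itself, with a nonzero fixed point. This yields a periodic orbit of the kind that we excluded. Hence $b(\nu)\le0$, and so $\nu\in\mathcal N_k$.

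\medskip\noindent$\bullet$ {\bf Step B} (Each $\mathcal N_k$ is closed): Let $\nu_j\in\mathcal N_k$ tend to $\nu$. Along $\gamma_{\nu_j}$, the energy is at least its value at the limit point, which is bounded uniformly in $j$. Hence the energy is bounded below along $\gamma_\nu$. By \eqref{E-3} and the uniform continuity of the velocity, the velocity tends to zero. Since there are finitely many equilibria modulo $2\pi$, the branch $\gamma_\nu$ converges in $\mathbb R^2$. Thus $\nu\in\mathcal N_{k'}$ for some $k'$, and Step A gives $k'=k$.

\medskip
Since $0\in\mathcal N_{(1,0)}$, connectedness gives $\mathcal N_{(1,0)}=[0,1]$. This contradicts $1\in\mathcal N_{(1,1)}$.
\end{proof}

\subsection{Stability in the full phase space}
\begin{theorem}\label{T5.1}
Suppose that
\[
N\ge4,\qquad\frac4{3\sqrt3}\,\omega<\kappa<\sqrt{\frac58}\,\omega.
\]
For every $d$ and for either model, there are frequency matrices of size $\omega$ and a nonempty open set $\mathcal O\subset\mathcal M^N$ such that no solution starting in $\mathcal O$ converges. If $4$ divides $N$, then $\PP(\mathcal O)\ge e^{-Cn}$, where $C$ depends only on $\kappa/\omega$.
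\end{theorem}
\begin{proof}
Let $\omega=1$ and $m=\lfloor N/4\rfloor/N\in[\frac17,\frac14]$, and take $\nu$ and $\Gamma$ from Proposition \ref{P5.1}. Set $\nu_i=\nu$ for $mN$ of the indices and $\nu_i=1$ for the others. All constants below depend only on $\kappa$ and $m$.

\medskip\noindent$\bullet$ {\bf Step A} (The sphere): Choose a unit vector $q\perp p$ and put $A_i=\nu_i(qp^\top-pq^\top)$. Let $\mathcal T$ be the torus of configurations in which the $j$-th cluster sits at a single point $p\cos\theta_j+q\sin\theta_j$. It is invariant and carries the flow \eqref{E-2}, so we regard $\Gamma$ as a subset of $\mathcal T$.

Measure distances in the norm $\max_i|x_i|$, and put $\delta(X)=\dist(X,\Gamma)$. Let $x_i^\perp$ be the component of $x_i$ orthogonal to $p$ and $q$. Let $D(X)$ be the largest of the numbers $|x_i^\perp|$ and $|x_i-x_j|$, where $i$ and $j$ belong to the same cluster. Then $D\le2\delta$ and $\dist(X,\mathcal T)\le3D$. By \eqref{B-1}, for such $i$ and $j$,
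\begin{equation}\label{E-5}
\frac d{dt}|x_i^\perp|=-uc_i|x_i^\perp|,\qquad\frac d{dt}|x_i-x_j|=-\frac u2(c_i+c_j)|x_i-x_j|.
\end{equation}
Choose a multiple $t_1$ of the period so large that $\delta(\Phi_{t_1}Y)\le\frac12\delta(Y)$ for $Y\in\mathcal T$ near $\Gamma$, and $\exp(-\int_0^{t_1}u\cos\theta_j)\le\frac14$ along $\Gamma$ for $j=1,2$. The latter is possible by \eqref{E-4}.

By Lemma \ref{L2.3}, during $[0,t_1]$ the orbit of $X$ stays within $e^{3t_1}\delta(X)$ of an orbit in $\Gamma$. It also stays within $3e^{3t_1}D(X)$ of the orbit of a nearest point of $\mathcal T$. Together with \eqref{E-5}, this provides $r_0\in(0,1)$ such that $\delta(X)\le r_0$ implies
\[
D(\Phi_{t_1}X)\le\tfrac12D(X),\qquad\delta(\Phi_{t_1}X)\le\tfrac12\delta(X)+C_1D(X),\qquad C_1\coloneqq3e^{3t_1}+\tfrac32.
\]
Thus each application of $\Phi_{t_1}$ multiplies $\delta+4C_1D$ by at most $\frac34$. Every solution with $\delta(X^0)<r\coloneqq r_0/(1+8C_1)$ therefore approaches $\Gamma$. It does not converge, because $\Gamma$ contains no equilibrium. Let $\mathcal O$ be the open ball of radius $r$ about a point of $\Gamma$.

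\medskip\noindent$\bullet$ {\bf Step B} (The unitary group): Put $\Omega_i=\ii\nu_iI$. Then $U_i(t)$ stays diagonal in an eigenbasis of $U_i^0$, and the $Nd$ eigenvalues solve the circle model with the same cluster proportions. Fix $(\theta_1,\theta_2)\in\Gamma$. Let $\mathcal O$ consist of the data with $\|U_i^0-e^{\ii\theta_j}I\|_{\mathrm{op}}<r$ for every $i$ in the $j$-th cluster. By Step A on $\mathbb S^1$, none of these solutions converges.

\medskip\noindent$\bullet$ {\bf Step C} (The measure of $\mathcal O$): A subset of the unit ball of a $k$-dimensional real normed space can be covered by at most $(3/r)^k$ open balls of radius $r$ centered in that subset. We apply this to $\mathcal M$, with $k=d$ or $k=2d^2$. In both cases $k\le2\dim\mathcal M$, and all these balls have the same measure in $\mathcal M$. Hence $\PP(\mathcal O)\ge(r/3)^{2n}$. If $4$ divides $N$, then $m=\frac14$ and $r$ depends only on $\kappa$.
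\end{proof}

\begin{corollary}
Conjecture \eqref{B-4} is false for every $N\ge4$. Its analogues on $\mathbb S^{d-1}$ and $\mathrm U(d)$ are false in every dimension.
\end{corollary}
\begin{proof}
For $X^0\in\mathcal O$, we have $\kappa_{\mathrm{pc}}(X^0)\ge\kappa>C_*\omega\ge\kappa_{\mathrm c}$.
\end{proof}

\section{Concluding remarks}\label{sec:6}
The constant $4/(3\sqrt3)$ was known to guarantee the existence of a stable equilibrium. We have shown that it also guarantees relaxation from all but an exponentially small set of data, and that neither the constant nor the exponential order can be improved.

Two problems are not settled here. First, Theorems \ref{T3.1} and \ref{T5.1} place the best universal constant for convergence from \emph{almost every} datum in $[\sqrt{5/8},\,9/5]$, but they do not determine it. Second, Theorem \ref{T4.1} is optimal among thresholds that depend only on $\omega$, whereas a particular frequency tuple may have $\kappa_{\mathrm c}<C_*\omega$. We do not know whether, on $\mathrm U(d)$, the theorem remains true under the weaker hypothesis $\kappa\ge(1+\varepsilon)\kappa_{\mathrm c}$. We have not tried to optimize the power of $\varepsilon$.

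\appendix
\section{Proof of Lemma \ref{L3.4}}\label{app:1}
If $c\ge\frac12$, we use $c\le1-s^2/2$. The right-hand side of the asserted inequality is at most
\[
1.444+\tfrac59s-\tfrac75s^2\le1.444+\tfrac{125}{2268}<\tfrac32.
\]
If $|c|\le\frac12$, then $s^2>\frac59s$ and $0.644+\frac45c<1+c$.

If $c<-\frac12$, we must show that $H\coloneqq\frac45|c|+s^2-\frac59s\ge0.644$. We use $|c|=1-s^2/(1+|c|)$. For $s\le\frac45$, this gives $|c|\ge1-\frac58s^2$, so
\[
H\ge\tfrac45+\tfrac12s^2-\tfrac59s\ge\tfrac45-\tfrac{25}{162}>0.645.
\]
For $s\ge\frac45$, it gives $|c|\ge1-\frac23s^2$, so $H\ge\frac45+\frac7{15}s^2-\frac59s$. The last expression increases for $s\ge\frac45$ and exceeds $0.654$ at $s=\frac45$.

\section{Proof of Lemma \ref{L4.2}}\label{app:2}
Put $h=1-T\in(0,1)$ and $q=3/(3-h^2)$. Then $T'=\frac12h(2-h)$, $\underline a=\frac12(1-h^2)$, and $\sigma=\frac{\sqrt3}2q$. Direct calculation gives
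\begin{align*}
\sigma-\overline b&=\frac h{2\sqrt3}(5-2h+qh), & 1-\underline a^2-\sigma^2&=-\frac{h^4}{12}(3+2q+q^2),\\
\overline b{}'&=\frac h{2\sqrt3}\cdot\frac{(2-h)(5-4h)}2, & 2\underline a'&=h^2(2-h).
\end{align*}
The first assertion is immediate. The second follows from
\begin{align*}
1-\underline a^2-\sigma^2+(\sigma-\overline b)^2-2\underline a'&=\frac{h^2}{12}\big(1-8h+h^2+q(10h-6h^2)\big)\\
&=\frac{h^2(1-h)(3+9h-7h^2+h^3)}{12(3-h^2)}>0.
\end{align*}
For the third, $q\le1+h^2/2$ gives $5-2h+qh\le B\coloneqq5-h+h^3/2$. Since $B>3$,
\[
\frac{(2-h)(5-4h)}2=(1-h)B-\frac{h(1-h)^2}2+\frac{h^4}2\ge(1-h)\Big(B-\frac18\Big)>\frac{23}{24}TB.
\]

\end{document}
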